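# A short proof of the nonlinear Daniell–Stone theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denk, Kupper and Nendel proved that a convex expectation which is continuous from above on a vector lattice has a unique suitably continuous extension to the bounded measurable functions, and that this extension is represented by probability measures. Their proof uses Choquet's capacitability theorem, weak\* compactness and Fan's minimax theorem. We prove the full statement without these tools. Capacitability is replaced by a short monotone class argument in which approximation errors are kept as functions and chosen only at the end. Compactness and minimax are replaced by one application of the Hahn–Banach theorem.

## 1. The theorem

Let $\Omega$ be a nonempty set, and let $M$ be a vector lattice of bounded real functions on $\Omega$ that contains the constants. Order, infima and limits of functions are pointwise. We use the following notation.

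- $L$ is the space of bounded $\sigma(M)$-measurable functions.
- $M_\delta$ is the set of functions in $L$ that are limits of decreasing sequences in $M$.
- $M'$ is the dual of $M$ for the supremum norm $\|\cdot\|$.
- $\mathcal P$ is the set of countably additive probability measures on $\sigma(M)$, and $\nu X=\int X\,d\nu$.

An *expectation* on $M$ or $L$ is an increasing real functional $F$ with $F(a)=a$ for all constants $a$. It is *continuous from above* on a set $C$ if $F(X_n)\to F(X)$ whenever $X_n\downarrow X$ with $X_n,X\in C$. Continuity from below is defined with $X_n\uparrow X$. For an expectation $\mathcal E$ and a linear functional $\mu$ on $M$, put
$$\mathcal E^*(\mu)=\sup_{g\in M}\big(\mu g-\mathcal E(g)\big).$$

**Theorem 1** (Denk–Kupper–Nendel [7, Theorem 3.10]). *Let $\mathcal E$ be a convex expectation on $M$ that is continuous from above. For $X\in L$ define*
$$\bar{\mathcal E}(X)=\sup\Big\{\inf_n\mathcal E(f_n):\ f_n\in M,\ f_1\ge f_2\ge\cdots,\ \inf_n f_n\le X\Big\}.\tag{1}$$

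*(a) $\bar{\mathcal E}$ is the unique expectation on $L$ that extends $\mathcal E$, is continuous from below on $L$, and is continuous from above on $M_\delta$.*

*(b) $\bar{\mathcal E}$ is convex, and for all $X\in L$,*
$$\bar{\mathcal E}(X)=\sup_{\mu\in M',\ \mathcal E^*(\mu)<\infty}\big(\bar\mu(X)-\mathcal E^*(\mu)\big)=\sup_{\nu\in\mathcal P}\big(\nu X-\mathcal E^*(\nu|_M)\big),$$
*where $\bar\mu$ is given by (1) with $\mu$ in place of $\mathcal E$.*

*(c) The last formula also holds with $\bar{\mathcal E}^*(\nu)=\sup_{X\in L}(\nu X-\bar{\mathcal E}(X))$ in place of $\mathcal E^*(\nu|_M)$. Thus $(\Omega,\sigma(M),\bar{\mathcal E})$ is a convex expectation space in the sense of [7].*

The uniqueness in (a) is among all expectations, convex or not.

## 2. Previous proofs and what is new

The representation of $\mathcal E$ by measures on $M$ itself appears in Cheridito, Kupper and Tangpi [3, Proposition 1.1]. The difficulty of Theorem 1 lies in passing from $M$ to $L$. In [7] this takes two stages.

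1. **From $M$ to $M_\delta$.** The sublevel sets of $\mathcal E^*$ are shown to be weak\* compact, and Fan's minimax theorem [9] is applied. A separate lemma constructs the extension to $M_\delta$.
2. **From $M_\delta$ to $L$.** An expectation on $L$ is extended to all bounded functions, and the extension is shown to remain continuous from below. A functional form of Choquet's capacitability theorem [4] is then invoked.

The later treatments known to me follow the same route. Bartl, Cheridito and Kupper [2, Section 2] derive the functional Choquet theorem from the theorem for sets, using subgraphs and Suslin schemes, and combine it with Banach–Alaoglu and Fan's theorem. Erreygers [8, Theorem 3 and Corollary 4] extends Theorem 1 to unbounded functions with largely the same proof, and deduces uniqueness from [7].

Capacitability of Borel sets can also be proved without analytic sets, by the "scrapers" (*rabotages*) of Sierpiński and Dellacherie [5]. That method strengthens capacitability to a property that survives monotone limits. A scraper is a rule for shrinking sets which depends on the earlier steps, and a mixing argument is needed to combine countably many such rules.

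**The contribution of this note is the proof**, which simplifies both stages.

- **Lemma 2 replaces capacity theory.** It attaches to each $X\in L$ a countable family of sequences decreasing to zero. The family depends neither on a functional nor on earlier choices, so families are combined simply by taking their union. No Suslin schemes, scrapers, subgraphs or nonmeasurable functions occur. To my knowledge this lemma is new.
- **Lemma 4 replaces compactness and minimax.** It takes one subgradient of the convex function $g\mapsto\lim_n\mathcal E(f_n+g)$. No intermediate extension of $\mathcal E$ is constructed.

Several ideas are borrowed. Strengthening the induction hypothesis is the strategy of [5], and the successive choices in Lemma 3 go back to Choquet [4]. Obtaining minimax statements from Hahn–Banach is a familiar technique; see [10]. Lemma 5 and the diagonal sequence in Step 2 below are standard and appear in [7].

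We use three textbook facts, all of which are also used in [7].

**(HB) Hahn–Banach** [1, Theorem 5.53]. If $q$ is a real-valued convex function on a real vector space, there is a linear functional $\mu$ with $\mu g\le q(g)-q(0)$ for all $g$.

**(MC) Monotone class theorem** [6, I.22.3]. If $M\subset C\subset L$, and $C$ contains every $X\in L$ that is the limit of a monotone sequence in $C$, then $C=L$.

**(DS) Linear Daniell–Stone theorem** [6, III.35]. Let $\mu$ be a positive linear functional on $M$ with $\mu1=1$, such that $\mu g_n\to0$ whenever $g_n\downarrow0$ in $M$. Then $\mu=\nu|_M$ for some $\nu\in\mathcal P$.

The complete proof of Theorem 1 is in Sections 3–5. The appendix recalls the classical proofs of (MC) and (DS).

## 3. Inner approximation

Inner regularity of a measure is proved by allowing countably many errors of size $\varepsilon2^{-j}$ and adding them up. For a nonlinear functional, numerical errors cannot be added. We therefore keep the errors as functions and postpone choosing them.

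A *null sequence* is a sequence in $L$ that decreases to $0$. Given a family of null sequences indexed by a set $J$, a *choice* $(e_j)_{j\in J}$ consists of one term $e_j$ from each sequence.

**Lemma 2.** *For every $X\in L$ there is a countably infinite family of null sequences with the following property. For every choice $(e_j)_{j\in J}$ there is a nonempty countable set $H\subset M$ such that $\inf H\le X$, and each $h\in H$ satisfies*
$$h\ge X-\sum_{j\in K}e_j\qquad\text{for some finite }K\subset J\text{ depending on }h.$$

*Proof.* We apply (MC) to the set of all $X$ that have such a family. If $X\in M$, any family works, with $H=\{X\}$.

Suppose that $X_n\to X\in L$ monotonically and that each $X_n$ has such a family. Take the disjoint union of these families. A choice from the union provides a set $H_n$ for every $X_n$.

If $X_n\downarrow X$, then $H=\bigcup_nH_n$ works, because $\inf H\le\inf_nX_n=X$ and $X_n\ge X$ for all $n$.

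If $X_n\uparrow X$, adjoin one more null sequence, $(X-X_n)_n$. Let $e_*=X-X_m$ be the term chosen from it. Then $H=H_m$ works. Indeed, $\inf H_m\le X_m\le X$, and each $h\in H_m$ satisfies, for some finite $K$,
$$h\ge X_m-\sum_{j\in K}e_j=X-e_*-\sum_{j\in K}e_j.\qquad\square$$

**Lemma 3.** *Let $F:L\to\mathbb R$ be increasing and continuous from below, with $F\le\mathcal E$ on $M$. Then $F\le\bar{\mathcal E}$ on $L$.*

*Proof.* Let $X\in L$ and $c<F(X)$. Index the family from Lemma 2 by $\mathbb N$. If $F(Y)>c$ and $(Z_n)$ is a null sequence, then $F(Y-Z_n)>c$ for large $n$. So we can choose $e_1,e_2,\dots$ one after another such that
$$F(X-e_1-\dots-e_k)>c\qquad\text{for all }k.$$
Let $H=\{h_1,h_2,\dots\}$ be the set given by this choice, listed with repetitions if necessary. The functions $f_n=h_1\wedge\dots\wedge h_n\in M$ decrease, and $\inf_nf_n\le X$. Since all $e_j\ge0$, each $f_n$ dominates $X-e_1-\dots-e_k$ for large $k$. Hence $\mathcal E(f_n)\ge F(f_n)>c$ for all $n$, and $\bar{\mathcal E}(X)\ge c$. $\square$

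## 4. A supporting measure

**Lemma 4.** *Let $\mathcal E$ be any convex expectation on $M$, and let $(f_n)$ be a uniformly bounded decreasing sequence in $M$. There is a linear functional $\mu$ on $M$ with $\mathcal E^*(\mu)<\infty$ and*
$$\lim_n\mathcal E(f_n)\le\mu f_m-\mathcal E^*(\mu)\qquad\text{for all }m.$$

*Proof.* The decreasing limit $q(g)=\lim_n\mathcal E(f_n+g)$ is finite and convex on $M$. Take $\mu$ from (HB). For all $g\in M$ and all $m$,
$$\mu g-\mu f_m\le q(g-f_m)-q(0)\le\mathcal E(g)-q(0).$$
Rearranging and taking the supremum over $g$ gives $\mathcal E^*(\mu)\le\mu f_m-q(0)$. $\square$

**Lemma 5.** *Let $\mathcal E$ be as in Theorem 1, and let $\mu$ be a linear functional on $M$ with $\mathcal E^*(\mu)<\infty$. Then $\mu=\nu|_M$ for some $\nu\in\mathcal P$.*

*Proof.* For $g\in M$ and $t>0$,
$$\mu g\le\frac{\mathcal E(tg)+\mathcal E^*(\mu)}{t}.$$
Since $\mathcal E(tg)\le t\sup g$, letting $t\to\infty$ gives $\mu g\le\sup g$. Applied to $\pm g$, this shows that $\mu$ is positive and $\mu1=1$. If $g_n\downarrow0$, put $g=g_n$ in the display, let $n\to\infty$, and then let $t\to\infty$. This gives $\mu g_n\to0$, so (DS) applies. $\square$

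## 5. Proof of Theorem 1

Replacing $f_n$ by $f_n\vee(-\|X\|)$ in (1) keeps the sequence admissible and does not decrease $\mathcal E(f_n)$. Hence
$$\bar{\mathcal E}(X)=\sup\big\{\lim_n\mathcal E(f_n):\ f_n\in M,\ f_n\downarrow Y\in M_\delta,\ Y\le X\big\}.\tag{2}$$
Put
$$D(X)=\sup_{\nu\in\mathcal P}\big(\nu X-\mathcal E^*(\nu|_M)\big).$$

**Step 1: $\bar{\mathcal E}=D$.** Let $f_n\downarrow Y\le X$ be as in (2). Lemmas 4 and 5, with monotone convergence, give $\nu\in\mathcal P$ such that
$$\lim_n\mathcal E(f_n)\le\nu Y-\mathcal E^*(\nu|_M)\le D(X).$$
Thus $\bar{\mathcal E}\le D$.

The functional $D$ is increasing, and $D\le\mathcal E$ on $M$ by the definition of $\mathcal E^*$. It is finite, since $-\|X\|\le\bar{\mathcal E}(X)\le D(X)\le\|X\|$. As a supremum of increasing affine functionals that are continuous from below, it is convex and continuous from below. Lemma 3 gives $D\le\bar{\mathcal E}$.

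**Step 2: existence.** Constant sequences in (1) show that $\mathcal E\le\bar{\mathcal E}$ on $M$, while $\bar{\mathcal E}=D\le\mathcal E$ there. So $\bar{\mathcal E}$ is a convex expectation that extends $\mathcal E$ and is continuous from below.

Let $Y_n\downarrow Y$ in $M_\delta$. For each $k$, take $f_{k,n}\in M$ with $f_{k,n}\downarrow Y_k$ as $n\to\infty$. Then $g_n=\min_{k\le n}f_{k,n}\in M$ satisfies $g_n\ge Y_n$ and $g_n\downarrow Y$. By monotonicity and (1),
$$\bar{\mathcal E}(Y)\le\lim_n\bar{\mathcal E}(Y_n)\le\lim_n\mathcal E(g_n)\le\bar{\mathcal E}(Y).$$
So $\bar{\mathcal E}$ is continuous from above on $M_\delta$.

**Step 3: uniqueness.** Let $F$ be any expectation with the properties in (a). Lemma 3 gives $F\le\bar{\mathcal E}$. For $f_n\downarrow Y\le X$ as in (2), we have $\lim_n\mathcal E(f_n)=F(Y)\le F(X)$. Hence $\bar{\mathcal E}\le F$. This proves (a).

**Step 4: the remaining formulas.** Let $\mathcal E^*(\mu)<\infty$. By Lemma 5, $\mu=\nu|_M$ for some $\nu\in\mathcal P$. Integration against any such $\nu$ extends $\mu$ and has both continuity properties. So (a), applied to $\mu$, gives $\bar\mu(X)=\nu X$. Both suprema in (b) therefore equal $D(X)$, which proves (b).

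Finally, $\bar{\mathcal E}^*(\nu)\le\mathcal E^*(\nu|_M)$ because $\bar{\mathcal E}=D$. The reverse inequality holds because $\bar{\mathcal E}$ extends $\mathcal E$. This proves (c). $\blacksquare$

## 6. The Kolmogorov theorem

The nonlinear Kolmogorov theorem [7, Theorem 4.6] now also follows without capacitability or minimax. We use the reduction in [7], with Lemma 4 in place of Fan's theorem.

Let $S$ be a Polish space and $I$ a nonempty set. For each finite nonempty $J\subset I$, let $M_J$ be a vector lattice of bounded functions on $S^J$ that contains the constants and generates the Borel $\sigma$-algebra. Regard its elements also as functions on $S^I$. Let $\mathcal E_J$ be a convex expectation on $M_J$ that is continuous from above. Assume that $M_K\subset M_J$ and $\mathcal E_J|_{M_K}=\mathcal E_K$ whenever $K\subset J$.

The $\mathcal E_J$ then define a convex expectation $\mathcal E$ on the vector lattice $M=\bigcup_JM_J$, and $\sigma(M)$ is the product $\sigma$-algebra.

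**Corollary 6.** *This $\mathcal E$ is continuous from above, so Theorem 1 applies to it.*

*Proof.* Let $f_n\downarrow f$ in $M$, and take $\mu$ from Lemma 4. Since $\mathcal E_J^*(\mu|_{M_J})\le\mathcal E^*(\mu)<\infty$, Lemma 5 represents $\mu|_{M_J}$ by a Borel probability measure $\nu_J$ on $S^J$. These measures are consistent, because by (MC) two probability measures that agree on $M_K$ coincide. The classical Kolmogorov extension theorem gives a probability measure $\nu$ on $S^I$ with marginals $\nu_J$. Then $\nu|_M=\mu$, so $\mu f_m\to\mu f$, and
$$\mathcal E(f)\le\lim_n\mathcal E(f_n)\le\mu f-\mathcal E^*(\mu)\le\mathcal E(f).\qquad\square$$

## Appendix: the classical inputs

Nothing in this appendix is new.

*Proof of (MC).* We may take $C$ to be the smallest class with the stated properties. Let $X*Y$ denote either $X\vee Y$ or $aX+bY$, with $a,b\in\mathbb R$ fixed. For $Y\in M$, the class $\{X\in C:X*Y\in C\}$ has the stated properties, so it equals $C$. Consequently, for $X\in C$, the class $\{Y\in C:X*Y\in C\}$ has them too, and equals $C$. Thus $C$ is a vector lattice.

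The sets whose indicators lie in $C$ therefore form a $\sigma$-algebra. It contains $\{f>a\}$ for all $f\in M$ and $a\in\mathbb R$, because $1\wedge n(f-a)^+\uparrow1_{\{f>a\}}$. So $C$ contains the $\sigma(M)$-measurable simple functions and their bounded increasing limits, that is, all of $L$. $\square$

*Proof of (DS), following Stone [11].* For $X\in L$ put
$$N(X)=\inf\Big\{\sum_n\mu g_n:\ 0\le g_n\in M,\ |X|\le\sum_ng_n\Big\}.$$
This is a seminorm, and $|X|\le\sum_n|X_n|$ implies $N(X)\le\sum_nN(X_n)$. For $f\in M$ we have $N(f)=\mu|f|$, because $(|f|-g_1-\dots-g_n)^+\downarrow0$ for every admissible sequence $(g_n)$.

The $N$-closure $V$ of $M$ in $L$ is a vector lattice. By continuity, $\mu$ extends to a positive linear functional on $V$ with $N(X)=\mu|X|$. If $X_n\in V$ and $X_n\uparrow X\in L$, then $\mu X_n$ is increasing and bounded, so
$$N(X-X_n)\le\sum_{k\ge n}\mu(X_{k+1}-X_k)\longrightarrow0.$$
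Hence $X\in V$ and $\mu X_n\to\mu X$. Decreasing limits follow by changing signs. By (MC), $V=L$. Then $\nu(A)=\mu(1_A)$ is a probability measure, and its integral agrees with $\mu$ on simple functions and hence on $L$. $\square$
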